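\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\Agr}{\mathsf{Agr}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Approximation Threshold for Ulam Agreement\\ is $\Theta(\log k)$ for $k$ Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Ulam median of $k$ permutations maximizes the total length of its longest common subsequences with the inputs. We determine, up to a constant factor, how well this quantity can be approximated. For every fixed $k$ we give a deterministic polynomial-time $(2+\log_2k)$-approximation, and we show that a factor $\Omega(\log k)$ is NP-hard. We also prove a tight result for an unrestricted number of inputs. If the median has average distance $(1-c)n$, for a small constant $c$, then the best average distance that can be guaranteed in polynomial time is $(1-\Theta(c/\log(1/c)))n$, unless $\mathrm{P}=\mathrm{NP}$. Previously, NP-hardness was known for four inputs (Habib, 2026), and hardness of approximation only for factors close to~$1$ (Azgor \textit{et al.}, 2026).
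\end{abstract}

\section{Introduction}

A committee has collected many rankings of the same $n$ candidates, and they disagree widely. There may still be a single ranking that shares a long ordered sublist with a typical member. If so, how much of this common order can be found efficiently? This is rank aggregation under the Ulam distance
\[
d_U(\tau,\pi)=n-\LCS(\tau,\pi),
\]
where $\LCS$ is the length of a longest common subsequence. An \emph{Ulam median} of $\pi_1,\dots,\pi_k$ is a permutation with the least total distance to them. Equivalently, it maximizes the \emph{agreement}
\[
\Agr(\tau):=\sum_{i=1}^k\LCS(\tau,\pi_i).
\]

Exact computation is now understood. Three inputs can be handled in polynomial time~\cite{CDK21}. Fischer \textit{et al.}~\cite{FGHK25} proved NP-hardness for unboundedly many inputs, and Habib~\cite{Hab26} proved it for four. Much less is known about approximation. Azgor \textit{et al.}~\cite{ACC26} showed that the total distance is NP-hard to approximate within $35/34-\eps$, and that a small additive error is NP-hard too. The best published ratios for the total distance are $1.968$ in general~\cite{CDN26} and just below $3/2$ for fixed $k$~\cite{CDK21,ACC26}.

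These ratios give no information when the rankings disagree widely. Once the optimal average distance exceeds $2n/3$, \emph{every} permutation is a $3/2$-approximation. In this regime it is the agreement that separates a good consensus from an arbitrary one. By Cauchy--Schwarz, the best input permutation has agreement at least $\max\{n,\OPT^2/(kn)\}$, where $\OPT$ is the maximum agreement. This is a $\sqrt k$-approximation, and it turns an average LCS of $cn$ into $c^2n$. In the other direction, the results of~\cite{ACC26} exclude only factors close to $1$. This leaves the following question.

\begin{center}
\emph{How much of the agreement of an Ulam median\\ can be recovered in polynomial time?}
\end{center}

We answer it up to a constant factor. Logarithms are to base $2$ unless marked otherwise.

\begin{theorem}\label{thm:main}
For every fixed $k$, the maximum agreement of $k$ permutations can be approximated within a factor $2+\log k$ in deterministic polynomial time. There is an absolute constant $\alpha>0$ such that, for every sufficiently large fixed $k$, approximating it within a factor $\alpha\log k$ is NP-hard.
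\end{theorem}

In particular, no constant factor is achievable for an unrestricted number of inputs unless $\mathrm P=\mathrm{NP}$. In that setting we obtain matching bounds in terms of the optimal distance.

\begin{theorem}\label{thm:curve}
Fix $c\in(0,1/2]$. Consider lists of arbitrarily many permutations of length $n$ whose median has average distance at most $(1-c)n$.
\begin{enumerate}[(a)]
\item A deterministic polynomial-time algorithm finds a permutation with average distance at most $\bigl(1-\frac{c}{4\log(4/c)}\bigr)n$.
\item There is an absolute constant $\alpha'$ such that, if $c$ is sufficiently small, finding a permutation with average distance at most $\bigl(1-\frac{\alpha'c}{\log(1/c)}\bigr)n$ is NP-hard.
\end{enumerate}
\end{theorem}

These theorems do not determine the best worst-case ratio for the total distance, and we do not resolve that question.

Our reduction starts from an idea of~\cite{Hab26}: each symbol is offered several locations, and the median must choose one. We nest this choice to depth $H=\Theta(\log k)$. The locations at which a symbol can be matched then form a critical branching process. In a yes-instance exactly one branch always survives, while in a no-instance the process survives with probability $O(1/H)$. The difficulty is to make many permutations agree on the nested choices. The anchor block of~\cite{Hab26,ACC26} is unavailable, because its own agreement would swamp the gap. We instead interleave the alternatives with a different shift in each permutation, and we regroup the permutations in all possible ways at every level.

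The algorithm rests on a decomposition lemma. Up to a small loss, all multiple alignments of the inputs are generated by one tree of concatenations and choices whose depth does not depend on $n$. We round a linear program on this tree. The loss is logarithmic because the $k$ occurrences of a symbol can be halved only $\log k$ times. Two sampling lemmas then remove the restriction on the number of inputs.

For a fixed number of strings, an edit-distance median can be computed exactly~\cite{San75}. The logarithmic hardness therefore comes from the ban on repeated symbols. The same ban defines the \emph{repetition-free LCS} problem, which asks for a longest common subsequence of two strings that uses no symbol twice. This problem was known to be APX-hard~\cite{Adi10}. A simplified form of our reduction rules out every constant factor.

\begin{theorem}\label{thm:rflcs}
For every sufficiently large fixed $r$, repetition-free LCS is NP-hard to approximate within a factor $\Omega(\log r)$, even if each symbol occurs at most $r$ times in each string.
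\end{theorem}

\paragraph{Other related work.}
Ratios below $2$ for the total distance were developed in~\cite{CDK21,CDK23,JKY25,CDN26}, and parameterized algorithms in~\cite{BFG26}. Under Kendall's tau distance the median has an approximation scheme~\cite{KS07}. Two of our tools come from the group Steiner tree problem. Critical branching and recursive composition underlie the lower bounds of~\cite{HKKSW07,HK03}, and our rounding procedure is that of Garg, Konjevod and Ravi~\cite{GKR00}. Our analysis of it uses the number of inputs in place of the depth. The proof of Lemma~\ref{lem:sampling} records only the mistakes of a multiplicative-weights predictor, a device used by Hardt and Rothblum~\cite{HR10}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $a_+=\max\{a,0\}$. Permutations are strings over a common alphabet of size $n$.

Fix strings $X_1,\dots,X_k$, which we call \emph{lines}. A \emph{column} $c$ consists of a nonempty set $S\subseteq[k]$, its \emph{type}, and a position $c_i$ of $X_i$ for each $i\in S$. All these positions must hold the same symbol. An \emph{alignment} is a sequence of columns whose positions strictly increase on every line. It is \emph{repetition-free} if its columns have distinct symbols. When the lines are the input permutations, the \emph{weight} of a column is $|S|$.

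\begin{observation}\label{obs:align}
$\OPT$ is the maximum weight of a repetition-free alignment. Such an alignment can be converted in polynomial time into a permutation whose agreement is at least its weight.
\end{observation}

\begin{proof}
Given $\tau$, fix a longest common subsequence with each input. For each symbol, in the order of $\tau$, form the column of the inputs whose subsequence contains it, omitting empty columns. Conversely, list the symbols of an alignment and append the missing ones.
\end{proof}

A \emph{choice tree} is an ordered rooted tree with three kinds of nodes: \emph{leaves}, which are labeled by columns, \emph{series nodes}, which may be childless, and \emph{choice nodes}. Each node carries a possibly empty interval of positions on each line, subject to three rules.
\begin{itemize}
\item The intervals of a leaf consist exactly of the positions of its column.
\item The intervals of a child are contained in those of its parent.
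\item On each line, the children of a series node have disjoint intervals, in left-to-right order.
\end{itemize}
A \emph{selection} keeps the root, all children of each kept series node, and exactly one child of each kept choice node. The kept leaves, read from left to right, form an alignment. The \emph{overlap} of the tree is the largest number of nodes whose intervals contain any one position.

\section{The Reduction}\label{sec:reduction}

This section proves the lower bounds. We start from a convenient form of gap $3$-coloring. A \emph{test system} consists of disjoint sets of variables $U_1,U_2,U_3$ and a list of \emph{tests} $(u_j,a_j)_{j\in[3]}$, with $u_j\in U_j$ and $a_j\in\{0,1,2\}$. We require that, in a uniformly random test, each $a_j$ is uniform conditioned on $u_j$. A \emph{labeling} $f$ maps the variables to $\{0,1,2\}$.

\begin{lemma}\label{lem:tests}
For some $\gamma\in(0,1)$, it is NP-hard to distinguish the following test systems.
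\begin{description}
\item[Yes:] Some labeling satisfies $f(u_j)=a_j$ for exactly one $j$ in every test.
\item[No:] Every labeling satisfies both $f(u_1)=a_1$ and $f(u_2)=a_2$ in at least a $\gamma$ fraction of the tests.
\end{description}
\end{lemma}

\begin{proof}
Petrank~\cite{Pet94} showed that, for some $\gamma_0>0$, it is NP-hard to distinguish $3$-colorable graphs from graphs in which every $3$-coloring makes at least a $\gamma_0$ fraction of the edges monochromatic. Let $U_1,U_2$ be two copies of the vertex set, and compute modulo $3$. For each edge $vw$, impose the three requirements
\[
f(v^1)\ne f(w^2),\qquad f(w^1)\ne f(w^2)+1,\qquad f(w^1)\ne f(w^2)+2 .
\]
For each requirement $f(u_1)\ne f(u_2)+b$, create a new variable $u_3\in U_3$ and the three tests $\bigl((u_1,a),(u_2,a-b),(u_3,a)\bigr)$, for $a\in\{0,1,2\}$.

A proper coloring, placed on both copies, meets all requirements. Giving $u_3$ the value different from $f(u_1)$ and $f(u_2)+b$ yields the yes case. Conversely, an edge with $f(v^1)=f(w^1)$ violates one of its requirements. The test of that requirement with $a=f(u_1)$ has both of its first two conditions true. Hence $\gamma=\gamma_0/9$ works.
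\end{proof}

Fix integers $H\ge1$ and $k\ge2^{14H}$, and set
\[
t:=\lfloor k/3^H\rfloor,\qquad L:=k^2,\qquad R:=k^3 .
\]
We construct the first $3^Ht$ lines. The remaining lines, fewer than $3^H$ in number, are arbitrary permutations.

\paragraph{Cells and blocks.}
We build a hierarchy in which cells and blocks alternate. Each of them has a \emph{group} of lines. The root is a cell of height $H$ with group $[3^Ht]$.

Let $\nu$ be a cell of height $h\ge1$ with group $G$. It contains one block $(\nu,P,u)$ for each ordered partition $P=(G_1,G_2,G_3)$ of $G$ into equal parts and each variable $u$. If $u\in U_j$, the group of this block is $G_j$. The block contains $3L$ cells of height $h-1$, all with group $G_j$. They are indexed by pairs $(a,z)\in\{0,1,2\}\times[L]$, and $a$ is called the \emph{label}.

Cells of height $0$ are \emph{terminals}, and their groups have size $t$. The \emph{address} of a terminal is the sequence in $[3]^H$ of the indices $j$ on its path from the root.

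\paragraph{Routes and symbols.}
There is a single route from a terminal, and it ends at that terminal. A \emph{route} from a cell $\nu$ of height $h\ge1$ consists of
\begin{itemize}
\item a partition $P$ and a test $(u_j,a_j)_{j\in[3]}$, and
\item for each $j\in[3]$, an index $z_j\in[L]$ and a route from the cell $(a_j,z_j)$ of the block $(\nu,P,u_j)$.
\end{itemize}
Such a route ends at $3^h$ terminals, whose groups partition the group of $\nu$. The number of routes from a cell depends only on its height. A uniformly random route is therefore obtained by making all these choices uniformly and independently.

The symbols are the pairs $(\rho,w)$, where $\rho$ is a route from the root and $w$ is a vector with one coordinate in $[R]$ for each address. We call $(\rho,w)$ a \emph{copy} of $\rho$, and we let $n$ be the number of symbols.

\paragraph{The permutations.}
Line $i$ traverses the cells and blocks whose groups contain $i$.
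\begin{itemize}
\item Within a cell, it visits the blocks in a fixed order common to all lines.
\item Within a block, it visits the cells $(a,z)$ in increasing order of their \emph{slot} $z+ai$, breaking ties by $a$.
\item At a terminal, it lists the routes ending there in a fixed order, with the copies of each route consecutive. The copies are sorted lexicographically by $w$, except that the coordinate indexed by the terminal's address is compared in reverse.
\end{itemize}
Every route has exactly one terminal whose group contains $i$, so line $i$ is a permutation. For fixed $k$, the construction takes polynomial time.

\begin{observation}\label{obs:copies}
A common subsequence of the orders used at two different terminals of a route contains at most a $1/R$ fraction of its copies.
\end{observation}

\begin{proof}
Let $\ell$ be the address of the first terminal. Two copies that first differ in coordinate $\ell$ are ordered oppositely at the two terminals. So in a common subsequence, $w_\ell$ is determined by the earlier coordinates.
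\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
In the yes case, $\OPT\ge tn$.
\end{lemma}

\begin{proof}
Let $f$ be the promised labeling. Call the root \emph{on}, and call the cell $(a,z)$ of a block $(\nu,P,u)$ on if $\nu$ is on and $a=f(u)$. Every route ends at exactly one terminal that is on. Traverse the cells that are on, taking blocks in the fixed order and the cells of a block in order of $z$, and list the symbols at each terminal. This gives a permutation $\tau$.

The cells of a block that are on share a label, so each line of the block's group also visits them in order of $z$. Thus the symbols whose terminal in $\tau$ has $i$ in its group form a common subsequence of $\tau$ and line $i$. Each symbol is counted for $t$ lines.
\end{proof}

\paragraph{Active lines.}
For soundness, fix any permutation $\tau$ and a longest common subsequence of $\tau$ with each constructed line. Let $S_x$ be the set of lines whose subsequence contains the symbol $x$. Put $\theta:=t/H$. Call $x$ \emph{good} if $|S_x|\ge\theta$ and $S_x$ lies in the group of a single terminal of its route. We then say that $x$ \emph{resides} in that terminal and in all its ancestors. For a cell or block $\nu$ with group $G$, define
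\[
\Lambda(\nu):=\bigcup_{x\text{ resides in }\nu}S_x\subseteq G,\qquad \lambda(\nu):=|\Lambda(\nu)|/|G| .
\]
These sets can only shrink as we descend the hierarchy. The next lemma says that, on average, a line uses at most one label per slot.

\begin{lemma}[Slot lemma]\label{lem:slot}
Let $\eta:=2/k+38k^{5/2}/(\theta^2t)$. For every block $B$,
\[
\frac1L\sum_{\nu\text{ a cell of }B}\lambda(\nu)\le\lambda(B)+\eta .
\]
\end{lemma}

\begin{proof}
All slots lie in $[M]$, where $M:=L+2k$. The \emph{list} of a line $i$ consists of the symbols $x$ residing in $B$ with $i\in S_x$. They appear in the same order in $\tau$ and in line $i$. A \emph{double} is a triple $(i,y,y')$ such that $y,y'$ are consecutive in the list of $i$ and reside in different cells that have the same slot on line $i$. If $D$ is the number of doubles, then
\begin{equation}\label{eq:doubles}
\sum_\nu|\Lambda(\nu)|\le M|\Lambda(B)|+D .
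\end{equation}
The two cells $(a,z),(a',z')$ of a double satisfy $a<a'$ and $z+ai=z'+a'i$. They therefore determine $i$, and hence the double.

For a line $r$ and a symbol $y$, let $o_r(y)$ be the slot on line $r$ of the last symbol in the list of $r$ that is not after $y$ in $\tau$. Let $o_r(y)=0$ if there is none. This function is nondecreasing along $\tau$.

We count the tuples $(i,y,y',q,r)$ in which $(i,y,y')$ is a double, $q\in S_y$ and $r\in S_{y'}$. There are at least $\theta^2D$ of them. Define the \emph{gap} of a tuple as $o_r(y')-o_r(y)\ge0$.

For fixed $i,q,r$, the intervals $(y,y']$ of $\tau$ are disjoint, so the gaps sum to at most $M$. Hence at most $k^3M/\sqrt k$ tuples have gap at least $\sqrt k$.

For the other tuples, fix $q$ and $r$. By monotonicity, the pair $(o_q(y),o_r(y))$ takes at most $3M$ values. The gap takes at most $2\sqrt k$ values, and $(a,a')$ takes three. These data determine the double, because $o_q(y)=z+aq$ and $o_r(y')=z'+a'r$. So there are at most $18k^{5/2}M$ such tuples.

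It follows that $D\le19k^{5/2}M/\theta^2$. Divide~\eqref{eq:doubles} by $L$ times the size of the group, which is at least $t$, and use $M/L=1+2/k\le2$.
\end{proof}

\paragraph{The branching process.}
For a route $\rho$, let $\mu(\rho)$ be the maximum of $\lambda$ over its terminals. Let $V(\nu)$ be the mean of $\mu$ over the routes from $\nu$. Define $s_0:=1$, $e_0:=0$, and
\[
s_h:=s_{h-1}-\gamma s_{h-1}^2,\qquad e_h:=3e_{h-1}+3\eta+(3^h+6)/\sqrt t .
\]
Then $0<s_h\le1$ and $1/s_h\ge1/s_{h-1}+\gamma$, so $s_H\le1/(\gamma H)$.

\begin{lemma}\label{lem:branch}
In the no case, every cell $\nu$ of height $h$ satisfies $V(\nu)\le s_h\lambda(\nu)+e_h$.
\end{lemma}

\begin{proof}
We use induction on $h$. The case $h=0$ is immediate, and so is the case $\lambda(\nu)=0$. Otherwise, write $\lambda:=\lambda(\nu)$, $s:=s_{h-1}$ and $e:=e_{h-1}$.

If $G'$ is a uniformly random subset of the group of $\nu$, of a fixed size at least $t$, then $|\Lambda(\nu)\cap G'|/|G'|$ has mean $\lambda$ and variance at most $1/(4t)$. We use this twice. First, each terminal group of a random route $\rho$ is such a subset, so
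\begin{equation}\label{eq:excess}
\E(\mu(\rho)-\lambda)_+\le3^h/\sqrt t .
\end{equation}
Second, the quantity $\delta(P):=\max_j\bigl(|\Lambda(\nu)\cap G_j|/|G_j|-\lambda\bigr)_+$ has mean at most $2/\sqrt t$.

Fix $P$. For a variable $u$, let $q(u,a)$ be the average over $z$ of the $\lambda$-values of the cells $(a,z)$ in the block $(\nu,P,u)$. Lemma~\ref{lem:slot} gives $\sum_aq(u,a)\le\lambda+\delta(P)+\eta$. Hence there is a probability distribution $p(u,\cdot)$ on labels with
\[
q(u,a)\le\lambda p(u,a)+\delta(P)+\eta\qquad\text{for all }a .
\]

Now also fix the test $(u_j,a_j)_{j\in[3]}$, and put $p_j:=p(u_j,a_j)$. Let $\rho_1,\rho_2,\rho_3$ be the three subroutes, and let $Y_j:=\min\{\mu(\rho_j),\lambda\}$. The $Y_j$ are independent. By induction,
\[
m_j:=\E Y_j\le s\,q(u_j,a_j)+e\le s\lambda p_j+\delta(P)+\eta+e .
\]
Since $\min\{Y_1,Y_2\}\ge Y_1Y_2/\lambda$, we have $\E\max_jY_j\le m_1+m_2+m_3-m_1m_2/\lambda$. On $[0,\lambda]^3$, the right side is nondecreasing and $1$-Lipschitz in each $m_j$. Therefore
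\[
\E\max_jY_j\le\lambda\bigl(s(p_1+p_2+p_3)-s^2p_1p_2\bigr)+3(\delta(P)+\eta+e).
\]

Average over the test. Each $p_j$ has mean $1/3$, because $a_j$ is uniform given $u_j$. The product $p_1p_2$ has mean at least $\gamma$: label each variable $u$ independently according to $p(u,\cdot)$ and apply the no case. Finally, average over $P$, and use $\mu(\rho)=\max_jY_j+(\mu(\rho)-\lambda)_+$ together with~\eqref{eq:excess}.
\end{proof}

\begin{proposition}\label{prop:gap}
For all sufficiently large $H$ and every fixed $k\ge2^{14H}$, it is NP-hard to distinguish $\OPT\ge tn$ from $\OPT\le Ctn/H$. Here $C$ is an absolute constant.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:tests} and~\ref{lem:complete}, it remains to bound $\Agr(\tau)$ in the no case. Since $t\ge k/(2\cdot3^H)$ and $\sqrt k\ge128^H$,
\[
e_H\le3^H\Bigl(\frac{3\eta}2+\frac{H+3}{\sqrt t}\Bigr)=O\Bigl(\frac{H^2\,81^H}{\sqrt k}\Bigr)=O(1/H).
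\]
A good copy $x$ of $\rho$ has $|S_x|\le t\mu(\rho)$. By Lemma~\ref{lem:branch}, the good symbols contribute at most $tn(s_H+e_H)=O(tn/H)$.

The symbols with $|S_x|<\theta$ contribute at most $tn/H$. For every other symbol that is not good, $S_x$ contains two lines from different terminals of its route. By Observation~\ref{obs:copies}, applied to each pair of lines, there are at most $k^2n/R$ such symbols. They contribute at most $n$ in total. The arbitrary lines contribute at most $3^Hn$. Since $3^H+1\le t/H$, the bound follows.
\end{proof}

Taking $H=\lfloor(\log k)/14\rfloor$ proves the lower bound in Theorem~\ref{thm:main}. For Theorem~\ref{thm:curve}(b), take $H=\lfloor\log_3(1/c)\rfloor$ and $k=3^H2^{14H}$. Then $t/k=3^{-H}\in[c,3c)$. The optimal average LCS is at least $cn$ in the yes case and at most $3Ccn/H$ in the no case.

\begin{proof}[Proof of Theorem~\ref{thm:rflcs}]
Let $H=\lfloor\log_3r\rfloor$. Use the same hierarchy without groups or partitions, with $L=1$ and $R=9^HH$. Both strings traverse the entire hierarchy. The first visits the cells of each block in the order $0,1,2$, and the second in the order $2,1,0$. Each symbol occurs $3^H$ times in each string. In the yes case, the permutation of Lemma~\ref{lem:complete} is a common subsequence of length $n$.

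In the no case, fix a repetition-free common subsequence and its occurrences in the two strings. By Observation~\ref{obs:copies}, at most $9^Hn/R=n/H$ of its symbols use different terminals in the two strings. For each other symbol, mark its terminal and all ancestors. Every block has at most one marked cell.

We claim that at most an $s_h$ fraction of the routes from a cell of height $h$ end at some marked terminal. This is clear for $h=0$. For $h\ge1$, label each variable by the marked cell of its block, arbitrarily if there is none. Let $p_j$ be the indicator of $f(u_j)=a_j$, and let $s=s_{h-1}$. By induction, the fraction is at most
\[
\E\Bigl[1-\prod_j(1-sp_j)\Bigr]\le\E\bigl[s(p_1+p_2+p_3)-s^2p_1p_2\bigr]\le s_h .
\]
So the subsequence has length at most $(s_H+1/H)n=O(n/H)$.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

The following lemma replaces the set of all alignments by a shallow tree. It applies to arbitrary strings, and we will use it in several ways.

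\begin{lemma}[Decomposition lemma]\label{lem:decomp}
For all $k,Q\ge1$ and $\eps\in(0,1)$, there are a constant $\Delta$ and a polynomial-time algorithm with the following property. Given $k$ lines of total length $N$ and a family $\mathcal C$ of at most $QN$ columns, it builds a choice tree with leaf labels in $\mathcal C$ such that
\begin{enumerate}[(i)]
\item the depth, the overlap, and the number of children of each choice node are at most $\Delta$, and there are at most $\Delta N$ nodes;
\item for every alignment of columns from $\mathcal C$, some selection contains all but at most $\eps N$ of its columns.
\end{enumerate}
\end{lemma}

Its proof is in Section~\ref{sec:decomp}. We next optimize over a given tree. For later use we allow extra lines, which do not count toward the weight of a column.

\begin{lemma}[Rounding lemma]\label{lem:round}
Consider a choice tree whose lines include $k$ designated permutations. Let the weight of a column be the number of these that it meets, and suppose all leaves have weight at least $b\ge1$. Let $Z$ be the maximum weight of a repetition-free alignment contained in a selection. In polynomial time one can find a repetition-free alignment of leaves with weight at least $Z/(1+\log(k/b))$.
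\end{lemma}

\begin{proof}
Use a variable $y_v\ge0$ for each node and $z_\ell\ge0$ for each leaf. Require $y_{\mathrm{root}}=1$, $y_u=y_v$ for each child $u$ of a series node $v$, and $\sum_uy_u=y_v$ over the children of a choice node $v$. For every node $v$ and symbol $x$, also require
\[
\sum_{\ell\text{ at or below }v,\ \ell\text{ has symbol }x}z_\ell\le y_v .
\]
Maximize $\sum_\ell\mathrm{weight}(\ell)z_\ell$. The optimum of this linear program is at least $Z$. Delete the nodes with $y_v=0$. Each choice node $v$ now independently picks a child $u$ with probability $y_u/y_v$. From the resulting selection, keep one heaviest leaf for each symbol.

Fix a symbol $x$ and an integer $s\in[b,k]$. Call a leaf a \emph{target} if it has symbol $x$ and weight at least $s$. Let $\varphi_v\le1$ be the sum of $z_\ell$ over the targets at or below $v$, divided by $y_v$. Let $k_v$ be the number of designated permutations whose occurrence of $x$ lies in the interval of $v$. If $\varphi_v>0$, then $k_v\ge s$, and we set $h_v:=1+\lfloor\log(k_v/s)\rfloor$. We claim that
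\[
\Pr[\text{a target at or below $v$ is selected}\mid v\text{ is selected}]\ge\varphi_v/h_v .
\]

This is clear at leaves. At a choice node it follows by averaging, since $h_u\le h_v$ for every child $u$ with $\varphi_u>0$.

At a series node, let $u_1,u_2,\dots$ be the children with $\varphi_{u_j}>0$, and put $h:=h_v$. Their intervals are disjoint, so $\sum_jk_{u_j}\le k_v<s2^h$. Thus at most one of them has $h_{u_j}=h$. Place it first if it exists. Let $P_j$ be the probability of selecting a target under the first $j$ children, and let $\Phi_j:=\varphi_{u_1}+\dots+\varphi_{u_j}\le1$. Then $P_1\ge\Phi_1/h$. For $j\ge2$, independence and induction give
\[
1-P_j\le\Bigl(1-\frac{\Phi_{j-1}}h\Bigr)\Bigl(1-\frac{\varphi_{u_j}}{h-1}\Bigr)
\le1-\frac{\Phi_{j-1}}h-\Bigl(1-\frac1h\Bigr)\frac{\varphi_{u_j}}{h-1}=1-\frac{\Phi_j}h .
\]
This proves the claim.

Apply the claim at the root and sum over all symbols and all thresholds $s\in[k]$. For $s<b$, use the bound for $s=b$. The expected weight is at least $Z/(1+\log(k/b))$. This expectation can be computed bottom-up, and it is affine in the distribution at each choice node. Fixing the choices one at a time therefore derandomizes the procedure.
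\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:decomp} to all $(2^k-1)n$ columns of the inputs, with $\eps=1/(k^2(2+\log k))$. An optimal alignment loses at most $\eps kn$ columns, each of weight at most $k$. Since $\OPT\ge n$, the remaining weight is at least $\OPT\cdot(1+\log k)/(2+\log k)$. Now apply Lemma~\ref{lem:round} with $b=1$, followed by Observation~\ref{obs:align}.
\end{proof}

\section{Arbitrarily Many Permutations}

To prove Theorem~\ref{thm:curve}(a), we run the algorithm on a sample of constant size. We must prevent the output from being tailored to the sample. We first confine it to the subsequences of one string of length $O(n)$, and then show that this class generalizes. Below, $\pi$ denotes a uniformly random input.

\begin{lemma}[Supersequence lemma]\label{lem:super}
For every $\eps\in(0,1)$ there are constants $p,C$ and a polynomial-time map from $p$-tuples of permutations to strings of length at most $Cn$, with the following property. For every list of inputs and every permutation $\tau$, some $p$-tuple of inputs is mapped to a string $W$ that has a repetition-free subsequence $\sigma$ with
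\[
\E_\pi\LCS(\sigma,\pi)\ge\E_\pi\LCS(\tau,\pi)-\eps n .
\]
\end{lemma}

\begin{proof}
Set $J:=\lceil5/\eps\rceil$, $\theta:=1/J^2$ and $p:=J+J^2$. Given $\pi_1,\dots,\pi_p$, apply Lemma~\ref{lem:decomp} to all their columns, with a loss of at most $\theta^2n$ columns. Let $W$ list the symbols of the leaves from left to right.

For the analysis, name the symbols $1,\dots,n$ in the order of $\tau$. Fix a longest common subsequence of $\tau$ with each input. Draw inputs $\pi_0,\dots,\pi_p$ independently, and let $A_j$ be the symbol set of the subsequence for $\pi_j$. The sets $A_1,\dots,A_p$ define a repetition-free alignment. Some selection retains all its columns except those of a set $E$ of at most $\theta^2n$ symbols. The retained columns give a repetition-free subsequence $\sigma$ of $W$ in which each $A_j\setminus E$, for $j\in[p]$, appears in increasing order. Neither $E$ nor $\sigma$ depends on $\pi_0$.

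For $b\in[J]$, let $r_j(x,b)$ be the least $y\in(x,n]$ with $|A_j\cap A_b\cap(x,y]|>\theta(y-x)$, or $\infty$ if there is none. Delete $x$ from $A_0$ in each of the following cases.
\begin{enumerate}[(1)]
\item $x\notin A_1\cup\dots\cup A_J$.
\item For some $b\in[J]$, no $j\in(J,p]$ has both $x\in A_j$ and $r_j(x,b)\le r_0(x,b)$.
\item $x\in E$, or $|E\cap(x,y]|>\theta(y-x)$ for some $y\in(x,n]$.
\item For some $b\in[J]$ and $w\in[0,x)$, we have $x\in A_b$ and $|A_0\cap A_b\cap(w,x]|\le\theta(x-w)$.
\end{enumerate}

Rule (1) deletes at most $n/(J+1)$ symbols in expectation, by exchangeability. For rule (2), fix $x$, $b$ and $A_1,\dots,A_J$. Among the $J^2+1$ exchangeable indices in $\{0\}\cup(J,p]$, at most one is the unique minimizer of $r_j(x,b)$ subject to $x\in A_j$. So rule (2) deletes at most $n/J$ symbols in expectation.

For rule (3), greedily choose disjoint witnessing intervals $(x,y]$ from the left. Their total length is at most $|E|/\theta$, and the intervals $[x,y)$ cover every symbol that has a witness. So the rule deletes at most $|E|+|E|/\theta\le2n/J$ symbols. For rule (4), fix $b$ and greedily choose disjoint witnessing intervals from the right. They cover all symbols deleted for this $b$ and contain at most $\theta n$ elements of $A_0\cap A_b$. So the rule deletes at most $J\theta n=n/J$ symbols. The expected total is at most $\eps n$.

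By (1) and (3), all survivors occur in $\sigma$. Let $x<y$ be survivors, and choose $b\in[J]$ with $y\in A_b$. Rule (4) at $y$ gives $r_0(x,b)\le y$. Rule (2) then gives $j\in(J,p]$ with $x\in A_j$ and $r:=r_j(x,b)\le y$. By rule (3), the interval $(x,r]$ contains more elements of $A_j\cap A_b$ than of $E$. Pick $z\in(A_j\cap A_b)\setminus E$ in this interval.

In $\sigma$, the symbol $x$ precedes $z$ because both lie in $A_j\setminus E$. Also $z$ precedes or equals $y$, because both lie in $A_b\setminus E$. Thus the survivors form a common subsequence of $\sigma$ and $\pi_0$. Averaging over $\pi_1,\dots,\pi_p$ finishes the proof.
\end{proof}

\begin{lemma}[Sampling lemma]\label{lem:sampling}
For all $C\ge1$ and $\eps\in(0,1)$ there is a constant $m$ with the following property. If $|W|\le Cn$ and $\pi_1,\dots,\pi_m$ are independent random inputs, then
\[
\E\max_{\sigma}\Bigl(\frac1m\sum_{i=1}^m\LCS(\sigma,\pi_i)-\E_\pi\LCS(\sigma,\pi)\Bigr)\le\eps n,
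\]
where $\sigma$ ranges over the subsequences of $W$.
\end{lemma}

\begin{proof}
Let $w:=|W|$. For $T\subseteq[w]$, let $f_i(T)$ be the LCS length of $\pi_i$ and the subsequence of $W$ at positions $T$. By standard symmetrization, it suffices to show, for fixed $\pi_1,\dots,\pi_m$ and independent uniform signs $\xi_i$, that
\begin{equation}\label{eq:rad}
\E_\xi\max_T\sum_i\xi_if_i(T)\le\eps mn/2 .
\end{equation}

For each $i$, apply Lemma~\ref{lem:decomp} to the two lines $W,\pi_i$ and the $w$ columns meeting both, with a loss of at most $\eps n/8$ columns. The constant $\Delta$ can be chosen to depend only on $C$ and $\eps$. Let $I(v)$ be the interval of node $v$ on $W$. Define $\Phi_v(T)\in[0,|I(v)|]$ as follows: a leaf indicates whether its position is in $T$, a series node takes the sum of its children, and a choice node takes their maximum. The value at the $i$th root is within $\eps n/8$ of $f_i(T)$. We ignore nodes with empty $I(v)$, whose value is zero.

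\paragraph{Step 1: encodings.}
An \emph{encoding of cost $L$} assigns to each $T$ binary strings $\omega_T(y)$, for $y\in[w]$, of total length at most $Lw$. It \emph{represents $v$ with error $e$} if there are functions $g_{v,y}$ into $[0,1]$ such that, for every $T$,
\[
\Bigl|\Phi_v(T)-\sum_{y\in I(v)}g_{v,y}(\omega_T(y))\Bigr|\le e|I(v)| .
\]
The indicator bits of $T$ have cost $1$ and represent all childless nodes exactly. If the children of a series node are represented with error $e$, then so is the node itself, because their intervals are disjoint.

\paragraph{Step 2: choice nodes.}
Let $\kappa:=\eps/(8C\Delta)$. Suppose an encoding of cost $L\ge1$ represents, with error $e$, all nodes of height less than $d$ in all $m$ trees. We extend it to an encoding of cost $O(L\log m)$ that also represents the choice nodes of height $d$, with error $e+\kappa$. Hidden constants depend only on $C$ and $\eps$.

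Each child $u$ of such a node $v$ defines a \emph{query} $F=\sum_{y\in I}g_y(\omega_T(y))$ with interval $I=I(v)$. Here $g_y=g_{u,y}$ on $I(u)$, and $g_y=0$ elsewhere. Each position lies in at most $M:=m\Delta^2$ query intervals. Fix an order of the queries by nonincreasing $|I|$, and process them in this order.

Each position $y$ maintains a distribution $P_y$ on binary strings, initially $P^0(\omega):=2^{-2|\omega|-1}$. Predict $\widehat F:=\sum_{y\in I}\E_{P_y}g_y$. If $|F-\widehat F|>\kappa|I|$, call the query a \emph{mistake}. In that case, for every $y\in I$, reweight $P_y$ by $\exp(\pm\kappa g_y)$, using the sign of $F-\widehat F$, and normalize.

The potential $\sum_y\ln(1/P_y(\omega_T(y)))$ is nonnegative and is initially at most $(2L+1)w$. By Hoeffding's lemma, a mistake lowers it by at least $\kappa|F-\widehat F|-\kappa^2|I|/8\ge\frac78\kappa^2|I|$. So the intervals of all mistakes have total length $O(Lw)$.

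At position $y$, record each mistake whose interval $I'$ meets, and is at least as long as, some query interval $I\ni y$. The record contains the identity of the mistake, its sign, and its value to within $\kappa|I'|$. Such an $I'$ contains an endpoint of $I$. Hence there are only $2M^2$ candidates for each $y$, and a record takes $O(\log m)$ bits. Moreover, $y$ is within distance $|I'|$ of $I'$, so each mistake is recorded at no more than $3|I'|$ positions. Appending these records to $\omega_T(y)$, in self-delimiting form, gives cost $O(L\log m)$.

Consider a query with interval $I\ni y$. The records at $y$ determine all earlier updates on $I$, so they determine $\widehat F$. If the query is a mistake, its approximate value is itself recorded. Either way, the new string at $y$ yields $F$ to within $\kappa|I|$. Define $g_{v,y}$ as the largest of these estimates over the children of $v$, divided by $|I(v)|$ and clipped to $[0,1]$. This represents $v$ with error $e+\kappa$.

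\paragraph{Step 3: concentration.}
After at most $\Delta$ rounds, an encoding of cost $L=O((\log m)^\Delta)$ represents all roots with error $\Delta\kappa$. So there are functions $g_{i,y}$ into $[0,1]$ for which $\sum_yg_{i,y}(\omega_T(y))$ is within $\eps n/4$ of $f_i(T)$. For $\beta>0$, put
\[
Z_y:=\sum_\omega P^0(\omega)\exp\Bigl(\beta\sum_i\xi_ig_{i,y}(\omega)\Bigr).
\]
By Jensen's inequality, $\E_\xi\ln Z_y\le\beta^2m/2$. Keeping only the term $\omega=\omega_T(y)$ shows that, for every $T$,
\[
\beta\sum_{y,i}\xi_ig_{i,y}(\omega_T(y))\le\sum_y\ln Z_y+(2L+1)w .
\]
Optimizing $\beta$ bounds the left side of~\eqref{eq:rad} by $\eps mn/4+Cn\sqrt{2m(2L+1)}$. This is at most $\eps mn/2$ when $m$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}(a)]
Put $\ell:=\log(4/c)\ge3$ and $\eps:=c/(8\ell)$. Take $p,C$ from Lemma~\ref{lem:super} and then $m$ from Lemma~\ref{lem:sampling}. For each $p$-tuple of inputs, form $W$. For each $m$-tuple $\pi_1,\dots,\pi_m$ of inputs, consider the lines $W,\pi_1,\dots,\pi_m$ and the columns that meet $W$ and at least $b:=\lceil cm/2\rceil$ of the permutations.

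Apply Lemma~\ref{lem:decomp} with a loss of at most $\eps n$ columns, and then Lemma~\ref{lem:round}. The result is a repetition-free subsequence $\sigma$ of $W$, which we complete to a permutation. Output the best of these polynomially many candidates, evaluated on the whole input.

Some $W$ has a repetition-free subsequence $\sigma^\star$ with $\E_\pi\LCS(\sigma^\star,\pi)\ge(c-\eps)n$. Fix this $W$, and let the $m$-tuple be random. The columns of weight below $b$ in the alignment defined by $\sigma^\star$ have total weight at most $cmn/2$. Since $1+\log(m/b)\le\ell$,
\[
\frac1m\sum_i\LCS(\sigma,\pi_i)\ge\frac1\ell\Bigl(\frac1m\sum_i\LCS(\sigma^\star,\pi_i)-\frac{cn}2-\eps n\Bigr).
\]
Take expectations and apply Lemma~\ref{lem:sampling}. Some candidate then satisfies
\[
\E_\pi\LCS(\sigma,\pi)\ge\frac{(c/2-2\eps)n}\ell-\eps n\ge\frac{cn}{4\ell}.\qedhere
\]
\end{proof}

\section{Proof of the Decomposition Lemma}\label{sec:decomp}

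\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
We first cover the relevant columns by a bounded number of alignments. We then cut the lines recursively, so that one of these alignments disappears in each round.

\paragraph{Step 1: extracting strands.}
Let $\delta:=\eps/2^{k+1}$. For each type $S$, repeatedly find a longest alignment among the remaining columns of type $S$. This is a longest-chain computation in a partial order. Remove the alignment as long as it has at least $\delta N$ columns, and call it a \emph{strand}.

There are at most $K:=\lceil Q/\delta\rceil$ strands. Any alignment contains fewer than $\delta N$ leftover columns of each type. Discarding all leftover columns therefore costs it at most $\eps N/2$ columns. From now on, only columns of strands are considered. Put $\zeta:=\eps/(8K)$.

\paragraph{Step 2: cutting a box into segments.}
A \emph{point} $r$ specifies a prefix length $r_i$ for every line. For points $p\le q$, the \emph{box} $[p,q]$ consists of the intervals $(p_i,q_i]$. Its \emph{size} is $|q-p|$, in the $\ell_1$ norm. A column $c$ \emph{straddles} $r$ if $c_i\le r_i$ and $c_j>r_j$ for some $i,j$ in its type. If a column in a box straddles no point of an increasing sequence from $p$ to $q$, then it lies in the box between two consecutive points. A strand is \emph{live} in a box if it has a column there.

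We define the tree for a box $B=[p,q]$ recursively, starting with the box of all positions. If no strand is live, the tree is a childless series node. Otherwise, let $\chi(r)$ count the columns in $B$ that straddle $r$. Start with $u=p$. Among the points $v\ne u$ with
\begin{equation}\label{eq:cut}
u\le v\le q\qquad\text{and}\qquad\chi(v)\le\zeta|v-u|,
\end{equation}
choose one closest to $u$. Such a point exists because $\chi(q)=0$. Call $[u,v]$ a \emph{segment}, and continue from $v$ until $q$ is reached. At most $\zeta|q-p|$ columns straddle the cut points.

The root of the tree for $B$ is a series node with one choice node for each segment.

\paragraph{Step 3: the choices in a segment.}
Let $[u,v]$ be a segment of size $L$, and set
\[
h:=\zeta^2L/K,\qquad g:=\lfloor\zeta h/(5k)\rfloor .
\]
If $g=0$, then $L$ is bounded by a constant. We give the choice node one child for each alignment in the segment, including the empty one. This child is a series node whose leaves are the columns of the alignment.

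Suppose $g\ge1$. We give the choice node one child for each sequence
\[
u=r_0\le r_1\le\dots\le r_a=v,\qquad a\le5L/h,
\]
whose interior points lie in $u+g\mathbb Z^k$ and whose consecutive points are at distance at most $h$. There are boundedly many such sequences, since $L/h$ and $L/g$ are bounded. The child is a series node. Its children are the recursively built trees for the nonempty boxes $[r_{j-1},r_j]$ with $|r_{j-1}-u|\ge\zeta L$. In both cases, the choice node and its children carry the intervals of the segment.

\paragraph{Step 4: bounding the depth.}
We claim that every box $[r,r']$ on which we recurse has fewer live strands than $B$. We have $\zeta L\le|r-u|<L$. So $r$ was a closer candidate than $v$, and it must violate~\eqref{eq:cut}. Hence
\[
\chi(r)>\zeta^2L=Kh,
\]
and some strand has more than $h$ columns in $B$ that straddle $r$.

Suppose this strand had a column $c$ in $[r,r']$. Each straddling column $c'$ has $c'_i\le r_i<c_i$ for some $i$, so it precedes $c$ in the strand. For some other $j$ it then satisfies
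\[
r_j<c'_j<c_j\le r'_j .
\]
Thus every straddling column uses a position of $[r,r']$. These positions are distinct, and there are at most $h$ of them, which is a contradiction. The strand is therefore live in $B$ but not in $[r,r']$.

The recursion consequently has at most $K$ rounds, and the tree has bounded depth. A position lies in at most one child of a series node and in boundedly many children of a choice node, so the overlap is bounded. Every node contains a position, so there are $O(N)$ nodes. Each cut point is found by enumerating $O(N^k)$ points. This proves (i) and the running time.

\paragraph{Step 5: bounding the loss.}
Let $A$ be an alignment inside a segment $[u,v]$ of size $L$. If $g=0$, some choice retains all of $A$. Suppose $g\ge1$, so that $h\ge4k$.

Extend $A$ to an increasing path of points from $u$ to $v$, in which each step consumes either one column of $A$ or one unused position. No column of $A$ straddles a point of this path, and every step has size at most $k$. We can therefore choose points on the path, starting at $u$ and ending at $v$, with consecutive distances between $h/4$ and $h/2$, except that the last may be shorter. There are at most $5L/h$ gaps.

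Round the interior points down to the grid $u+g\mathbb Z^k$. The sequence remains increasing, and its gaps are at most $h/2+kg\le h$. It is thus one of the choices in Step~3. A column of $A$ that straddles a rounded point must use one of the at most $kg$ positions crossed in rounding it. Hence at most $(5L/h)kg\le\zeta L$ columns straddle the sequence. The omitted initial boxes have total size at most $\zeta L+h\le2\zeta L$, so they contain at most $2\zeta L$ columns of $A$.

Together with Step~2, one round loses at most $4\zeta|q-p|$ columns of any alignment in $B$. The other columns are already retained or lie in the disjoint boxes on which we recurse. By induction, a box with $\ell$ live strands loses at most $4\zeta\ell|q-p|$ columns in total. At the root this is at most $4\zeta KN=\eps N/2$. Adding the loss from Step~1 proves (ii).
\end{proof}

\end{document}
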